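# A short proof of the $p$-adic arithmetic Gan–Gross–Prasad formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disegni and W. Zhang proved a formula relating $p$-adic heights of diagonal cycles on unitary Shimura varieties to the derivative of a Rankin–Selberg $p$-adic $L$-function. We give a much shorter proof and remove their ramification hypothesis at split places away from $p$. The cycles are norms from an anticyclotomic tower in which the local degrees at split primes tend to zero $p$-adically. This forces the local heights at those primes to tend to zero, whatever the level.

## 1. Introduction

**Previous work.** The $p$-adic Gross–Zagier formula is due to Perrin-Riou [PR], and on Shimura curves to Disegni [Di]. For $\mathrm U(n)\times\mathrm U(n+1)$ the best known result is Theorem D of Disegni–Zhang [DZ], whose current version incorporates local results of [LMZ] and [LZ]. I know of no other proof for $n\ge2$.

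Much of the length of [DZ] comes from one constraint. Local heights at split places are computed on regular integral models, so the level must be controlled. But the cycles are made disjoint by test functions of regular support, which forces nontrivial level.

**What is new.** Theorem 2.1 contains [DZ, Theorem D]. It drops the hypothesis that, at each split place, one of $\pi_{n,v}$ and $\pi_{n+1,v}$ is unramified. The proof is shorter for two reasons.

1. *Bad split places need no integral models.* Perrin-Riou's norm argument, which [DZ] use above $p$, works at every split place (Proposition 5.1). So the level of the regular test function no longer matters. This removes the explicit orbital integrals of [DZ, §6] and the use of Liu–Sun's evaluation of Euler factors. It also removes the Drinfeld- and Iwahori-level models of [DZ, §9], with their resolutions and vanishing theorems.
2. *No $p$-adic trace formula is needed.* One complex test function gives a bounded sequence in a group ring, in the manner of Mazur and Tate, and we differentiate finite sums. This replaces [DZ, §§4, 7].

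The strategy of comparing relative trace formulas is that of Jacquet–Rallis, [Z1] and [DZ]. The other deep external inputs of [DZ], such as the arithmetic fundamental lemma, are still needed and are stated in §3. No result of [DZ] is quoted in the proof.

## 2. Statement

Let $F/F_0$ be a CM extension with quadratic character $\eta$, and let $\mathbb A=\mathbb A_{F_0}$. Fix an isomorphism $\overline{\mathbb Q}_p\cong\mathbb C$. The coefficient field $L$ is finite over $\mathbb Q_p$, with integers $\mathcal O$. We enlarge it finitely many times without comment.

### Cycles

Let $V=(V_n,V_{n+1}=V_n\oplus Fu)$ be an incoherent totally definite pair of hermitian spaces. After rescaling, $(u,u)=1$. Put $G=\mathrm U(V_n)\times\mathrm U(V_{n+1})$ and $H=\mathrm U(V_n)$, embedded diagonally. We use Tamagawa measures. Volumes of adelic compact open subgroups include the archimedean factor, and $e_K$ is the Haar probability measure on $K$.

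For neat $K$, let $X=X_n\times X_{n+1}$ be the Shimura variety of $G$ of level $K$ over $F$, of dimension $2n-1$. Let $Y$ be the tower for $H$. For $g\in G(\mathbb A^\infty)$ put $K_g=H(\mathbb A^\infty)\cap gKg^{-1}$. Translation by $g$ gives $\jmath_g:Y_{K_g}\to X$, and we set
$$Z(g)=\mathrm{vol}(K_g)\,\jmath_{g*}[Y_{K_g}],\qquad Z\Big(\sum c_ig_ie_K\Big)=\sum c_iZ(g_i).$$
Hecke operators act by $Z(f)t=Z(f*t)$. Put $M=H^{2n-1}(X_{\bar F},L(n))$.

Let $\pi=\pi_n\boxtimes\pi_{n+1}$ be a cuspidal automorphic representation of $G(\mathbb A)$ over $L$, trivial at infinity. Assume that it is *distinguished*, meaning $\mathrm{Hom}_{H(\mathbb A)}(\pi,L)\neq0$, and *stable*, meaning that its base change $\Pi=\Pi_n\boxtimes\Pi_{n+1}$ is cuspidal. We keep the standing hypothesis of [DZ, §11.1], which is needed to state their theorem.

**Hypothesis.** For every stable $\pi$, the $\pi$-part of $M$ is $(\pi^K)^*\otimes\rho_\pi$, where $\rho_\pi$ has semisimplification $\rho_{\Pi_n}\otimes\rho_{\Pi_{n+1}}(n)$.

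Thus $\phi\in\pi^K$ is a map $M\to\rho_\pi$. Applying it to the $\pi$-component of the class of $Z(1)$ gives an $H(\mathbb A^\infty)$-invariant map $Z_\pi:\pi\to H^1_f(F,\rho_\pi)$. The class of $Z(g)$ gives $Z_\pi(g\phi)$.

Fix a duality $\rho_\pi\otimes\rho_{\pi^\vee}\to L(1)$. Normalise the duality $(\,,)$ between $\pi$ and $\pi^\vee$ so that on these parts the Poincaré pairing is
$$\langle x,y\rangle=\mathrm{vol}(K)\sum_\phi\langle\phi x,\phi^\vee y\rangle,\tag{2.1}$$
the sum being over dual bases. This normalisation is independent of $K$.

### $L$-values

Let $\Gamma=F_0^\times\backslash\mathbb A^{\infty\times}/\prod_{v\nmid p}\mathcal O_v^\times$ and $\Gamma_L=\Gamma\hat\otimes L$. Let $\lambda:\mathbb A_F^{\infty\times}\to\Gamma$ be the norm. Let $\partial:\mathcal O[[\Gamma]][1/p]\to\Gamma_L$, $[x]\mapsto x$, be the derivative at the trivial character. Throughout, $\chi$ is a finite-order character of $\Gamma$. Omitting archimedean factors, put
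$$\mathscr L(\chi)=|\mathrm{disc}\,F_0|^{n+1}\prod_{i=1}^{n+1}L(i,\eta^i)\cdot\frac{L(\frac12,\Pi_n\times\Pi_{n+1}\otimes\chi\circ\lambda)}{\prod_{\nu=n}^{n+1}L(1,\Pi_\nu,\mathrm{As}^{(-1)^\nu})}.$$
With $\mathscr L_v$ the local factor of $\mathscr L$, put
$$\alpha(\phi,\phi')=\mathrm{vol}(H_\infty)\prod_{v\nmid\infty}\mathscr L_v(1)^{-1}\int_{H_v}(h\phi_v,\phi'_v)\,dh.$$

Assume that the places above $p$ split in $F$, so that $G_p=(\mathrm{GL}_n\times\mathrm{GL}_{n+1})(F_{0,p})$. Let $\varpi=(\varpi_v)_{v|p}$ consist of uniformisers. Let $w_n$ be the antidiagonal permutation matrix and $\mathbf 1$ the column of ones. Define
$$D=\big(\mathrm{diag}(\varpi^{n-1},\dots,1),\mathrm{diag}(\varpi^n,\dots,1)\big),\quad m=\Big(1_n,\begin{pmatrix}w_n&\mathbf 1\\0&1\end{pmatrix}\Big),\quad g_r=mD^r.$$
Let $N^\circ\subset G_p$ be the integral upper unipotent subgroup, and $Q=[N^\circ:DN^\circ D^{-1}]$.

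The representation $\Pi_p$ is one of $G_p\times G_p$. Put $g'_r=(g_r,g_r)$ and $U=\sum(xD,x'D)$, with $x,x'\in N^\circ/DN^\circ D^{-1}$. We call $\Pi$ *ordinary* if $U$, and its analogues for all dominant diagonal matrices, act by $p$-adic units on some nonzero $(N^\circ)^2$-fixed vector $\varphi^{\rm ord}$. Let $P_\chi$ be the $\chi$-twisted local Rankin–Selberg integral at $\frac12$, divided by its $L$-factor. Put
$$e_p(\chi)=Q^{2s}P_\chi(g'_sU^{-s}\varphi^{\rm ord})\qquad(s\gg0).$$

A representation of $\mathrm U(V_{\nu,v})$ is *almost unramified* if it has a vector fixed by the stabiliser of a vertex lattice of type $1$ or $\nu-1$.

**Theorem 2.1.** *Assume that:*

- *$F/F_0$ is unramified at all finite places, and the places above $2p$ split;*
- *$p>2n$ if $n>1$;*
- *$\pi$ is unramified above $p$, $\Pi$ is ordinary, and $e_p(1)\ne0$;*
- *at each inert $v$, one of the following holds, where $\epsilon$ is the Hasse invariant:*
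  1. *$\epsilon(V_v)=1$ and both factors of $\pi_v$ are unramified;*
  2. *$\epsilon(V_v)=(-1)^n$, $\pi_{n,v}$ is unramified, and $\pi_{n+1,v}$ is almost unramified but ramified;*
  3. *$\epsilon(V_v)=-1$ and both factors are almost unramified but ramified.*

*Then there are $\Theta\in\mathcal O[[\Gamma]][1/p]$ and $B\in L[\Gamma]$, with $B(1)\neq0$, such that $\Theta(\chi)=B(\chi)e_p(\chi)\mathscr L(\chi)$ for all $\chi$. The germ $\mathscr L_p=\Theta/B$ vanishes at $\chi=1$. For all $\phi\in\pi$ and $\phi'\in\pi^\vee$,*
$$h_\pi\big(Z_\pi(\phi),Z_{\pi^\vee}(\phi')\big)=e_p(1)^{-1}\cdot\tfrac14\,\partial\mathscr L_p\cdot\alpha(\phi,\phi').$$
*Here $h_\pi$ is Nekovář's height for $\lambda$ and the ordinary splittings.*

The function $\mathscr L_p(\mathrm M_\Pi)$ of [DZ] has the same interpolation property, up to epsilon factors away from $p$. These equal $\chi(x)$ for a fixed $x\in\Gamma$, so the derivative is the same.

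**Sign convention.** The overall sign of the height is fixed by (3.3) below. For $\lambda=\log|\cdot|$ this is the sign for which Beilinson's pairing is conjecturally positive. In [DZ, §10.3] the factor $(-1)^{n-1}$ of (3.3) is replaced by $-1$. With that choice my computation gives an extra factor $(-1)^n$, which comes from (3.1) and is not displayed in [DZ].

## 3. Results quoted

At an inert $v$, let $\Lambda_n\subset V_{n,v}$ be a vertex lattice of type $0$, $n$ or $1$ in cases 1, 2 or 3. Put $\Lambda_{n+1}=\Lambda_n\oplus\mathcal O_{F,v}u$, and let $K_v$ be the stabiliser of the pair. Above $p$, let $K_v$ be the standard maximal compact subgroup.

Fix a prime $\ell_0\ne p$ that splits completely in $F$, and a place $v_0\mid\ell_0$. We take $K_{v_0}$ neat. Let $S$ be a finite set of finite places containing those above $p\ell_0$, outside which $\pi$ is unramified and $K$ is hyperspecial. Let $\mathbb T$ be the spherical Hecke algebra at the split places outside $S$. Let $\mathfrak m,\mathfrak m'\subset\mathbb T$ be the maximal ideals of $\pi,\pi^\vee$.

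At finite places, Haar measures give volume one to the standard maximal compact subgroups, including the lattice stabilisers in $G_v$ and $H_v$.

### Q1. Representations

The representation $\Pi$ is tempered [Ca]. We have $\dim\mathrm{Hom}_{H_v}(\pi_v,L)=1$ and $\alpha\ne0$, and $\pi_v$ is the only distinguished member of its packet [AGRS, BP1].

An automorphic representation with eigenvalues $\mathfrak m$ has base change $\Pi$ [Ra]. Every member of the global packet of $\Pi_\nu$ on a unitary group is automorphic with multiplicity one [Mok, KMSW]. In particular $H^i(X_{\nu,\bar F},L)_{\mathfrak m}=0$ for $i\ne\nu-1$.

Put $W=M_{\mathfrak m}$ and $W'=M_{\mathfrak m'}=W^*(1)$, and let $k/F_w$ be finite.

- If $w\nmid p$, local–global compatibility and purity [Ca] give $H^1(k,W)=H^1(k,W')=0$.
- If $w\mid p$, ordinarity gives the Panchishkin subrepresentation $W^+\subset W$ used to define the height [DL, §4, App. A]. Then $H^1_f(k,W)$ dies in $H^1(k,W/W^+)$, and $H^1_f(k,W')$ dies in $H^1(k,W^{+*}(1))$.

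### Q2. The complex trace formula

Let $G'$ be $\mathrm{Res}_{F/F_0}(\mathrm{GL}_n\times\mathrm{GL}_{n+1})$ modulo its split centre. Let $H_1=\mathrm{Res}_{F/F_0}\mathrm{GL}_n$, embedded diagonally. Let $H_2$ be the image of $(\mathrm{GL}_n\times\mathrm{GL}_{n+1})_{F_0}$, with character $\eta(h)=\eta(\det h_n)^{n+1}\eta(\det h_{n+1})^n$. For regular semisimple $\gamma\in G'$ and $\delta\in G$ put, locally or globally,
$$O_\gamma(f',\chi)=\iint f'(h_1^{-1}\gamma h_2)\,\chi(\lambda\det h_1)\,\eta(h_2)\,dh_1dh_2,\qquad O_\delta(f)=\iint f(h^{-1}\delta h')\,dh\,dh'.$$

The orbits $\gamma$ correspond bijectively to the orbits $\delta$ for all pairs of hermitian spaces. We use the transfer factor
$$\omega_v(\gamma)=\eta_v\Big(\tau^{\binom{n+1}2}\det(\bar y)^n\det(u^*s^i)_{0\le i\le n}\Big)\in\{\pm1\}.$$
Here $y=\gamma_n^{-1}\gamma_{n+1}$, $s=y\bar y^{-1}$, $u^*=(0,\dots,0,1)$, and $\tau\in F^\times$ has trace zero. This is the factor of [Z3, BP3], rescaled by constants with product one. It satisfies the product formula.

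We say that $f'_v$ *matches* $f_v$ if $\omega_v(\gamma)O_\gamma(f'_v,1)$ equals $O_\delta(f_v)$ when $\gamma$ corresponds to $\delta\in G_v$, and vanishes for all other $\gamma$. At a split place, $f'_v$ matches its push-forward under $(a,b)\mapsto ab^{-1}$ [Z2, Prop. 2.5].

Put $J(f)=\sum_\phi\alpha(\pi(f)\phi,\phi^\vee)=\prod_vJ_v(f_v)$. There is a distribution $I=\bigotimes I_v$ on $G'(\mathbb A)$ with the following properties.

(a) For finite $v$, $I_v(f'_v,\chi)=\sum_\varphi P_\chi(\Pi_v(f'_v)\varphi)\beta_v(\varphi^\vee)$. Here $\beta_v$ is a nonzero multiple of the Flicker–Rallis functional, independent of $\chi$. For $v\nmid p$ this is a Laurent polynomial in $\chi(\varpi_v)$, equal to $1$ for almost all $v$. The factor $I_\infty$ does not depend on $\chi$.

(b) If $f'_v$ matches $f_v$, then $I_v(f'_v,1)=J_v(f_v)$.

(c) Suppose the Schwartz function $f'$ has regular semisimple support at one place and maps $L^2(G'(F_0)\backslash G'(\mathbb A))$ into $\Pi$. Then
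$$\sum_\gamma O_\gamma(f',\chi)=\frac{(-1)^n}4\,\mathscr L(\chi)\,I(f',\chi).\tag{3.1}$$

This combines the trace formula [BP2, App. A], the factorisation [Z3, Prop. 3.6] and the local character identity [BP3, Thm. 4]. The local constants have product $\prod_v\eta_v(\mathrm{disc}\,V_{n,v})^n$. This is $1$ for coherent $V$, where one obtains the Ichino–Ikeda formula, and $(-1)^n$ here. The references take $\chi=1$. Inserting $\chi$ affects neither convergence nor unfolding.

### Q3. Isolation of $\Pi$

The following is in [BLZZ, §§3–4]. Some Schwartz function $f'_\infty$ matches $e_{G_\infty}$. Suppose $f'=\otimes f'_v$ matches $f=\otimes f_v$, where $f_\infty=e_{G_\infty}$ and both are units outside $S$. Then there is a multiplier $\mu$ such that $\mu\star f'$ maps the $L^2$-space into $\Pi$ and matches $f*t_\mu$, with $t_\mu\in1+\mathfrak m$.

Moreover, $\mu\star f'$ is a finite sum of pure tensors. Each differs from $f'$ only at infinity, where it matches a multiple of $e_{G_\infty}$, and at finitely many split places outside $S$, where it is spherical.

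### Q4. Integral models

We use [RSZ, ZZ, LMZ]. Let $w\mid v$, where $v\nmid\ell_0$, and either $v$ is inert or $K_v$ is hyperspecial. After a finite unramified extension of $F_w$, each $X_\nu$ has a projective model $\mathcal X_\nu$. It parametrises abelian schemes $A_\nu$ with additional structure, relative to a fixed CM abelian scheme $A_0$.

For this, choose an inertia-stable CM type which, above each split place of the same residue characteristic, consists of all embeddings inducing one place of $F$. Level structures and Hecke correspondences at split places other than $v$ are then finite étale.

The model $\mathcal X_\nu$ is smooth unless $v$ is inert and $\pi_{\nu,v}$ is ramified. In that case it is strictly semistable, and its geometric special fibre is a union of two smooth divisors. They meet in
$$\Sigma_\nu=\mathrm U(F_0)\backslash\big(\mathrm U(\mathbb A^\infty)\times^{K^\circ}\Phi\big)/K^v_\nu.$$
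Here $\mathrm U$ is the definite unitary group obtained by changing $V_\nu$ at $v$, the subgroup $K^\circ\subset\mathrm U(F_{0,v})$ is hyperspecial, and $\Phi\subset\mathbb P^{\nu-1}$ is the Fermat hypersurface of degree $q_v+1$ (see also [LTXZZ, §5]).

Let $\mathcal X=\mathcal X_n\times\mathcal X_{n+1}$, except in case 3, where $\mathcal X$ is Z. Zhang's small resolution. That resolution is a $\mathbb P^1$-bundle over $\Sigma_n\times\Sigma_{n+1}$ and an isomorphism elsewhere. In all cases $\mathcal X$ is regular.

For inert $v$, let $G^{(v)}$ be the coherent group obtained by changing $V$ at $v$. The completion of $\mathcal X$ along the basic locus is
$$G^{(v)}(F_0)\backslash\mathcal N\times G(\mathbb A^{v\infty})/K^v.$$
The model of $Y$ is compatibly uniformised by $\mathcal N_H\subset\mathcal N$. Put $\mathrm{Int}_v(\delta)=(\mathcal N_H\cdot\delta\mathcal N_H)$.

### Q5. Local results at inert places

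Let $K'_v\subset G'_v$ be the stabiliser of the chains $\Lambda_\nu\subset\Lambda_\nu^\vee$. A multiple $f'_v$ of $e_{K'_v}$ matches $e_{K_v}$, and in case 1 it equals $e_{K'_v}$. If $\gamma$ corresponds to $\delta\in G^{(v)}(F_{0,v})$, then
$$\omega_v(\gamma)\iint f'_v(h_1^{-1}\gamma h_2)\,\mathrm{ord}_w(\det h_1)\,\eta(h_2)\,dh_1dh_2=-\mathrm{Int}_v(\delta).\tag{3.2}$$
These are the fundamental lemma of Yun and Beuzart-Plessis, the arithmetic fundamental lemma [Z4, MZ], and their parahoric versions [ZZ, LMZ]. The transfer factor in the latter papers differs from ours by a constant times the Hasse invariant attached to $\gamma$. This is accounted for in the sign of (3.2).

If $\pi_{\nu,v}$ is ramified, then $\Pi_{\nu,v}$ has trivial central character and conductor one, hence nonzero monodromy. For odd $\nu$ this follows from [AOY, Thm. 1.1]. For even $\nu$, Macdonald's spherical Plancherel theorem [Ma] embeds $\pi_{\nu,v}$ in a representation induced from unitary unramified characters and the trivial representation of the compact $\mathrm U(2)$. The base change of the last of these is Steinberg.

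Finally, $J_v(e_{K_v})=I_v(f'_v,1)\ne0$. Indeed, $\Pi_v^{K'_v}$ is a line on which $P_1$ is nonzero, by [JPSS] and [LZ, Thm. 1.1]. The functional $\beta_v$ is nonzero on the dual line [AM]. See also [Da].

### Q6. Heights

Call a pair $Z_1,Z_2$ of codimension-$n$ cycles on $X_k$ *admissible* if they are disjoint and homologically trivial, with Abel–Jacobi classes in $H^1(k,W)$ and $H^1(k,W')$. Above $p$ these classes lie in $H^1_f$, by good reduction [N3].

Pull back $H^{2n-1}(X_{\bar k}\setminus|Z_1|,|Z_2|;L(n))$ along the class of $Z_1$, and push out along the trace of $Z_2$. This gives a Galois module $E\supset E_{-1}\supset L(1)$ with graded pieces $L,M,L(1)$. The extensions $E/L(1)$ and $E_{-1}^*(1)$ represent the two Abel–Jacobi classes, up to sign.

Let $k/F_w$ be finite. Put $M^+=W^+$ if $w\mid p$, and $M^+=0$ otherwise. Let $E^+\subset E_{-1}$ be the preimage of $M^+$. By Q1, there is a lift $x\in E$ of $1$ that is invariant modulo $E^+$, and there is an equivariant retraction $\kappa:E^+\to L(1)$. The cocycle $\sigma\mapsto\kappa(\sigma x-x)$ defines the local symbol
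$$[Z_1,Z_2]_k\in H^1(k,L(1))=k^\times\hat\otimes L.$$

(a) For an admissible pair over $F$, the height is $h=\sum_wh_w$, with $h_w=\pm\lambda[Z_1,Z_2]_{F_w}$ for a universal sign. Also $[\mathrm{Nm}_{k'/k}Z'_1,Z_2]_k=\mathrm{Nm}_{k'/k}[Z'_1,Z_2]_{k'}$. See [N1] and [N2, II.1].

(b) Let $w\nmid p$. If the Zariski closures $\mathcal Z_i\subset\mathcal X$ have trivial classes in $H^{2n}(\mathcal X_{\bar w},L(n))$, then
$$h_w(Z_1,Z_2)=(-1)^{n-1}(\mathcal Z_1\cdot\mathcal Z_2)\,\lambda(\varpi_w).\tag{3.3}$$
See [LL, App. B] and [DL, App. A]. They use $H^{2n}(\mathcal X,L(n))$, which injects into the group above because $H^{2n-1}(\mathcal X_{\bar w},L(n))$ has negative weights.

(c) Let $w\mid p$. If the closures in the smooth model are disjoint, then $E$ is crystalline, so $[Z_1,Z_2]_k$ has valuation zero. This is [DL, Thm. A.8] for $p>2n$, and [Di, Prop. 4.3.1] for $n=1$.

## 4. The elements $g_r$

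From now on, limits in $r$ are $p$-adic and are taken along $r=j!\to\infty$. The elements $g_r$ come from work of Januszewski and from [DZ]. The open-orbit argument below is Loeffler's [Lo].

**Lemma 4.1.** (a) *The elements of $K_{H,r}=H_p\cap g_rK_pg_r^{-1}$ are congruent to $1$ modulo $\varpi^r$. The number $Q^r\mathrm{vol}(K_{H,r})$ is independent of $r\ge1$.*

(b) *The number $e_p(\chi)$ is well defined. If $\varphi_0\in\Pi_p$ is a nonzero spherical vector, there is $c\ne0$ such that $Q^{2r}P_\chi(g'_r\varphi_0)\to c\,e_p(\chi)$ for every $\chi$.*

*Proof.* Work at one place $v\mid p$, with residue cardinality $q$. The second component of $m^{-1}hm$ is
$$\begin{pmatrix}w_nhw_n&w_n(h\mathbf 1-\mathbf 1)\\0&1\end{pmatrix}.$$

(a) It follows that $h\in K_{H,r}$ if and only if
$$h_{ij}\in\varpi^{r|i-j|}\mathcal O_v,\qquad \sum_jh_{ij}\in1+\varpi^{ri}\mathcal O_v.$$
The volume is a constant times $q^{-ra}$, where $a=\sum_{i,j}|i-j|+\sum_ii$. Also $Q=q^a$.

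(b) The same formula shows that $\mathrm{Lie}(m^{-1}Hm)$ meets the lower triangular subalgebra trivially modulo $\varpi$. Their dimensions are complementary. By Hensel's lemma, for $x\in N^\circ$ and $s\ge1$ we can write
$$D^sxD^{-s}=m^{-1}hm\cdot b,$$
with $h\in H_v$, $b$ lower triangular, and both congruent to $1$ modulo $\varpi^s$. Hence $g_sxD\in hg_{s+1}\mathrm{Iw}$, where $\mathrm{Iw}$ is the Iwahori subgroup. If $\varphi$ is Iwahori-fixed and $\chi$ is trivial on $1+\varpi^s\mathcal O_v$, this gives
$$P_\chi(g'_sU\varphi)=Q^2P_\chi(g'_{s+1}\varphi).\tag{4.1}$$

The Iwahori invariants of $\Pi_v$ map isomorphically to its Jacquet module, and they contain $\varphi^{\rm ord}$. So $e_p(\chi)$ is well defined by (4.1).

Ordinarity says that the Satake parameters of each $\mathrm{GL}_\nu$-factor have valuations $(i-\frac{\nu+1}2)\,\mathrm{ord}_pq$, for $1\le i\le\nu$. The $U$-eigenvalue indexed by a permutation $\sigma$ therefore has valuation
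$$\sum_i(\nu-i)(\sigma(i)-i)\,\mathrm{ord}_pq,$$
which is positive unless $\sigma=1$. Thus $U^r\varphi_0\to c\,\varphi^{\rm ord}$ for some $c$.

By Frobenius reciprocity, $\Pi_v$ embeds in a principal series in which evaluation at $1$ is a $U$-eigenfunctional with unit eigenvalue. By the Iwasawa decomposition this functional does not kill $\varphi_0$. So $c\ne0$. Finally, (4.1) gives
$$Q^{2r}P_\chi(g'_r\varphi_0)=Q^{2s}P_\chi(g'_sU^{r-s}\varphi_0)\longrightarrow c\,e_p(\chi).\qquad\blacksquare$$

## 5. Local heights of norms

Let $T=\mathrm U(1)$. For $v\mid p$, let $C^v$ be the maximal compact subgroup of $T(\mathbb A^{v\infty})$. Let $F_r/F$ be the abelian extension whose Galois group is identified, through $x\mapsto x/\bar x$, with
$$T(F_0)\backslash T(\mathbb A^\infty)/C^v(1+\varpi_v^r\mathcal O_v).$$
Let $w$ be a place of $F$ split over $F_0$. If $w\mid p$, take $v$ below $w$. Otherwise take any $v\mid p$. Let $k_r$ be the completion of $F_r$ above $w$, and let $k_\infty=\bigcup k_r$.

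**Proposition 5.1.** *Let $Z'_r$ be cycles on $X_{k_r}$ and $Z_{2,r}$ cycles on $X_{F_w}$, forming admissible pairs with bounded denominators. If $w\mid p$, assume that their closures in the smooth model are disjoint. Then*
$$\lambda\,[\mathrm{Nm}_{k_r/F_w}Z'_r,\,Z_{2,r}]_{F_w}\longrightarrow0.$$

The case $w\nmid p$ is the main new point. The case $w\mid p$ follows [PR, N2, DL, DZ].

*Proof.* Let $M_{\mathcal O}\subset M$ be the image of integral cohomology. Let $p^{c_0}$ kill the torsion of $H^*(X_{\bar F},\mathcal O)$. After multiplying by a constant, all the cycles have coefficients in $p^{c_0}\mathcal O$.

Then $Z'_r$ has trivial class in geometric integral cohomology, so $E$ can be constructed with coefficients in $\mathcal O$. The image of this integral module meets $L(1)$ inside $\mathcal O(1)$, because $Z_{2,r}$ is divisible by $p^{c_0}$. We obtain a Galois-stable lattice $E_{\mathcal O}\subset E$ with graded pieces $\mathcal O,M_{\mathcal O},\mathcal O(1)$.

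Let $x,\kappa$ be as in Q6, over $k_r$, and let $x_0\in E_{\mathcal O}$ lift $1$. Write $w^j=(a)$ with $j>0$, and put $b=a/\bar a\in T(F_0)$. Since $w$ is split, $b$ is not a root of unity.

*Case $w\nmid p$.* The extensions $k_r/F_w$ are unramified. The group $\varprojlim\mathrm{Gal}(F_r/F)$ contains $\mathcal O_v^\times/\mu_F$ with finite index, so it has an open pro-$p$ subgroup. The element $\mathrm{Frob}_w^j$ is the image of $b^{\pm1}\in\mathcal O_v^\times$, so it has infinite order. Hence $[k_r:F_w]\to0$ $p$-adically.

All the $k_r$ have the same inertia group $I_w$. The group $(M/M_{\mathcal O})^{I_w}/\mathrm{im}(M^{I_w})$ is finite. Let $p^c$ kill it. The image of $x-x_0$ in $M/M_{\mathcal O}$ is $I_w$-invariant. So
$$x=x_1+y,\qquad x_1\in p^{-c}E_{\mathcal O},$$
where $y\in E_{-1}$ lifts an element of $M^{I_w}$.

The extension $E_{-1}$ is split by Q1, and $I_w$ acts trivially on $L(1)$. So $I_w$ fixes $y$. On $I_w$ the cocycle is therefore $\sigma x_1-x_1\in p^{-c}\mathcal O(1)$. Restriction to inertia computes the valuation of a Kummer class, so $\mathrm{ord}\,[Z'_r,Z_{2,r}]_{k_r}\in p^{-c}\mathcal O$. By Q6(a), the quantity in the statement lies in
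$$[k_r:F_w]\;p^{-c}\mathcal O\cdot\lambda(\varpi_w),$$
and so tends to zero.

*Case $w\mid p$.* By the definition of $F_r$, the element $b\in F_w^\times$ is a norm from every $k_r$. Also, norms of units of $k_r$ lie in $\mu_F(1+\varpi_v^r\mathcal O_v)$.

Let $R$ be $M/M^+$ or $M^{+*}(1)$. By good reduction, $R$ is crystalline and pure of weight $-1$. We claim that $H^0(k_\infty,R)=0$. Otherwise $R\otimes\overline{\mathbb Q}_p$ contains a crystalline character of $\mathrm{Gal}(k_\infty/F_w)$. On $F_w^\times$ it has the form
$$z\mapsto\xi^{\mathrm{ord}\,z}\prod_{\sigma:F_w\to\overline{\mathbb Q}_p}\sigma(z)^{n_\sigma},$$
where $\xi$ is a Weil number of nonzero weight. It is trivial on $b$. This is impossible, since $\mathrm{ord}_wb\ne0$ and every conjugate of $b$ has complex absolute value one.

So some $p^c$ kills $H^0(k_\infty,R/R_{\mathcal O})$ for both $R$, where $R_{\mathcal O}$ is the lattice induced by $M_{\mathcal O}$. The image of $x-x_0$ in $M/M^+$ is invariant modulo this lattice. After changing $x$ by an element of $E^+$, we therefore have $x\in p^{-c}E_{\mathcal O}$.

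Likewise, let $\kappa_0:E^+\cap E_{\mathcal O}\to\mathcal O(1)$ be an $\mathcal O$-linear retraction. Then $\kappa-\kappa_0\in M^{+*}(1)$ is invariant modulo the lattice, so $p^c\kappa$ is integral.

The cocycle thus takes values in $p^{-2c}\mathcal O(1)$. By Q6(c), the symbol lies in $p^{-2c}\,\mathcal O_{k_r}^\times\hat\otimes\mathcal O$. Its norm lies in $p^{-2c}(1+\varpi_v^r\mathcal O_v)\hat\otimes\mathcal O$, and so tends to zero. $\blacksquare$

## 6. Test functions and cycles

**Lemma 6.1** (Ichino–Zhang [Z2, App. A]). *There is $f_{v_0}$ with regular semisimple support such that $J_{v_0}(f_{v_0})\ne0$.*

*Proof.* Work at $v_0$. Choose $\phi,\phi'$ with $\alpha(\phi,\phi')\ne0$, and put
$$\Psi(g)=\iint(hgh'\phi,\phi')\,dh\,dh'.$$
The matrix coefficient is dominated by Harish-Chandra's function $\Xi$, which is integrable on $H$. Over the maximal compact subgroup we have $\int\Xi(xky)\,dk=\Xi(x)\Xi(y)$. So $\Psi$ is locally integrable.

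By multiplicity one, $\alpha$ is a product of two linear forms. Expanding the finite-rank operator $\pi(f)$ then shows that $\int f\Psi$ is a nonzero constant times $J(f)$. So the nonzero distribution $J$ is a locally integrable function. The complement of the open regular semisimple set has measure zero. $\blacksquare$

Define $f=\otimes f_v$ as follows.

- At $v_0$, use Lemma 6.1.
- At the other split $v\in S$ not above $p$, take any $f_v$ with $J_v(f_v)\ne0$.
- At the remaining finite places take $e_{K_v}$, and at infinity take $e_{G_\infty}$.

At places of the first two kinds, take $K_v$ so small that $f_v$ is bi-$K_v$-invariant. Then $J(f)\ne0$, by Q5 and the unramified calculation.

Define a matching $f'$ by Q3 at infinity, by Q5 at inert places, and by $f'_v=f_v\otimes e_{K_v}$ at split places. It has regular semisimple support at $v_0$. Let $\mu$ and $t_\mu$ be given by Q3.

Consider the finitely many finite-dimensional $\mathbb T$-modules $M$, $H^{2n}(X_{\bar F},L)$, and $H^{2n}(\mathcal X_{\bar w},L)$ for inert $w$ above $S$. By the Chinese remainder theorem, some $t_1\in1+\mathfrak m$ acts on each as the projector onto its localisation at $\mathfrak m$. Choose $t_2$ similarly for $\mathfrak m'$. Put
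$$f_1=f*t_\mu t_1^2,\qquad f_2=e_K*t_2^2,\qquad Z_{i,r}=Q^rZ(g_rf_i),\qquad f_{(r)}=Q^{2r}g_r(f_1*f_2^\vee)g_r^{-1},$$
where $f^\vee(g)=f(g^{-1})$.

Let $t'$ be a spherical operator on $G'$, at split places outside $S$, with push-forward $(t_1t_2^\vee)^2$. Put
$$f'_{(r)}=Q^{2r}g'_r\,(\mu\star f')*t'.$$
Then $f'_{(r)}$ matches $f_{(r)}$ and satisfies the hypotheses of (3.1). Its component away from $p$ is independent of $r$.

By Q2(a) and Lemma 4.1(b), there is $B\in L[\Gamma]$ such that
$$I(f'_{(r)},\chi)\longrightarrow B(\chi)e_p(\chi)\quad\text{for every }\chi.\tag{6.1}$$
Explicitly, $B$ is $c\,\beta_p(\varphi_0^\vee)$ times the factor of $I$ away from $p$. At split places $\beta_v$ is an invariant pairing of $\pi_v$ with $\pi_v^\vee$, so $\beta_p(\varphi_0^\vee)\ne0$. By Q2(b) and $J(f)\ne0$, we get $B(1)\ne0$.

**Lemma 6.2** (after [Z1, RSZ]). *Let $g,g'\in G(\mathbb A^\infty)$, with $g_{v_0}\in\mathrm{supp}\,f_{v_0}$ and $g'_{v_0}\in K_{v_0}$. Then $Z(g)$ and $Z(g')$ are disjoint. In the models of Q4, their closures are disjoint at split places, and meet only in the basic locus at inert places.*

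*Proof.* Take a geometric point in the closure of $Z(g)$. By specialisation it carries an $F$-linear quasi-isogeny $\psi:A_n\times A_0\to A_{n+1}$. In terms of the level structures at $v_0$, this acts as $a_{n+1}^{-1}a_n$ for some $a\in g_{v_0}K_{v_0}$.

If the point also lies in the closure of $Z(g')$, we get $\psi'$ and $a'$ in the same way. Then $\psi^{-1}\psi'$ acts as an $H_{v_0}$-conjugate of $\delta_n^{-1}\delta_{n+1}$, where $\delta=aa'^{-1}$ is regular semisimple. So $u$ is a cyclic vector for it. Restricting its powers to $A_0$ gives an $F$-linear quasi-isogeny $A_0^{n+1}\to A_n\times A_0$.

In characteristic zero this contradicts the signature condition. At a split $w$ it is also impossible, because that condition makes $\dim A_n[w^\infty]$ and $n\dim A_0[w^\infty]$ differ by one. At an inert place it says that the point is basic. $\blacksquare$

The operator $t_i$ makes any codimension-$n$ cycle homologically trivial. A second application puts its Abel–Jacobi class in the cohomology of $W$ or $W'$. So $(Z_{1,r},Z_{2,r})$ is admissible.

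**Corollary 6.3.** $\sum_{w\text{ split}}h_w(Z_{1,r},Z_{2,r})\to0$.

*Proof.* For $w$ not above $S$, the model is smooth and the closures are disjoint. The term is zero by (3.3).

For the finitely many other $w$, we apply Proposition 5.1. Fix $g\in G(\mathbb A^{p\infty})$. By Lemma 4.1(a),
$$Q^rZ(g_rg)=c_g\,\jmath_{g_rg*}[Y_{K_{g_rg}}],$$
with $c_g$ independent of $r$. This bounds the denominators of both cycles.

By the same lemma, the determinant maps $Y_{K_{g_rg}}$ to the zero-dimensional Shimura variety of $T$ of level $C^v(1+\varpi_v^r\mathcal O_v)$. By Shimura reciprocity that variety is $\mathrm{Spec}\,F_r$. So $\jmath_{g_rg}$ factors through $X_{F_r}$, and $\jmath_{g_rg*}[Y_{K_{g_rg}}]$ is the norm of an integral cycle on $X_{F_r}$. Over $F_w$ it is therefore the norm of an integral cycle on $X_{k_r}$.

Sum over the finitely many $g$ occurring in $f*t_\mu$, and apply $t_1^2$. This writes $Z_{1,r}=\mathrm{Nm}_{k_r/F_w}Z'_r$, with bounded denominators. Lemma 6.2 gives the required disjointness. $\blacksquare$

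## 7. Inert places

The next lemma adapts an argument of Li–Liu [LL, §9]. It treats both parities of $\nu$ at once.

**Lemma 7.1.** *For inert $w$, we have $H^{2n}(\mathcal X_{\bar w},L)_{\mathfrak m}=0$, and likewise for $\mathfrak m'$.*

*Proof.* Let $\mathsf X_\nu$ be the geometric special fibre of $\mathcal X_\nu$. Put $\Sigma_\nu=\emptyset$ if it is smooth. The Leray spectral sequence gives an exact sequence
$$H^{2n}(\mathsf X_n\times\mathsf X_{n+1})\to H^{2n}(\mathcal X_{\bar w})\to H^{2n-2}(\Sigma_n\times\Sigma_{n+1})(-1).$$
By Künneth it suffices to prove, with $d=\nu-1$, that
$$H^i(\Sigma_\nu)_{\mathfrak m}=0\ \ (i\ne d-1),\qquad H^i(\mathsf X_\nu)_{\mathfrak m}=0\ \ (i>d).$$
For a smooth factor this is Q1. So assume that $\pi_{\nu,v}$ is ramified.

Let $a=\sum_\varsigma\dim\varsigma^{K_\nu^v}$, where $\varsigma$ runs over the packet of $\Pi_\nu$ away from $v\infty$. Let $\mathcal P$ be the packet of $\Pi_{\nu,v}$ on $\mathrm U(F_{0,v})$. By Q1 and Q4,
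$$\dim H^i(\Sigma_\nu)_{\mathfrak m}=a\sum_{\sigma\in\mathcal P}\dim\big(\sigma\otimes H^i(\Phi)\big)^{K^\circ}.$$
No $\sigma\in\mathcal P$ is unramified. The group $K^\circ$ acts trivially on $H^*(\Phi)$, except on the primitive part $\Omega$ in degree $d-1$. This proves the first vanishing.

Next we show that $\dim H^{d-1}(\Sigma_\nu)_{\mathfrak m}\le a$. By [HM], $\Omega$ is the self-dual unipotent representation of $\mathrm U_\nu(\mathbb F_{q_v})$ attached to the partition $(\nu-1,1)$. It occurs exactly once in the Harish-Chandra induction of $1\boxtimes\Omega_0$. Here $\Omega_0$ is the cuspidal unipotent representation of $\mathrm U_0$ or $\mathrm U_3$, according to the parity of $\nu$.

By [MP], any irreducible $\sigma$ containing $\Omega$ is a subquotient of $\chi_1\times\dots\times\chi_j\rtimes\sigma_0$, with the $\chi_i$ unramified and $\sigma_0$ compactly induced from $\Omega_0$. By the Iwasawa decomposition, this induced representation contains $\Omega$ exactly once. The parameter of $\sigma$ determines the multiset $\{\chi_i^{\pm1}\}$ [Mœ], and hence the constituents of the induced representation. So $\Omega$ occurs at most once in $\bigoplus_{\sigma\in\mathcal P}\sigma$, as required.

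Now use the vanishing-cycle sequence
$$H^i(\mathsf X_\nu)\to H^i(X_{\nu,\bar F})\to H^{i-1}(\Sigma_\nu)(-1)\to H^{i+1}(\mathsf X_\nu).$$
The second vanishing follows if the middle map, localised at $\mathfrak m$, is onto for $i=d$. The monodromy operator $N$ factors through that map. So it suffices to show that $N$ has rank at least $a$ on $H^d(X_{\nu,\bar F})_{\mathfrak m}$.

The representations $\varsigma\otimes\pi_{\nu,v}$ contribute at least $a$ Galois direct summands to this space. Take one, and tensor it with the Galois representation in the cohomology of the other factor attached to $\pi$. Let $j\in\{1,2\}$ be the number of ramified factors. By the Hypothesis, Q5 and [Ca], $N^j\ne0$ on the tensor product. On each factor $N^2=0$, since there are no triple intersections, and $N=0$ on a smooth factor. Hence $N\ne0$ on the chosen summand. $\blacksquare$

**Proposition 7.2.** *For inert $w\mid v$,*
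$$\mathrm{vol}(K)^{-1}h_w(Z_{1,r},Z_{2,r})=(-1)^{n-1}\lambda(\varpi_w)\sum_\delta\mathrm{Int}_v(\delta)\,O_\delta(f_{(r)}^v),$$
*where $\delta$ runs over the regular semisimple orbits in $G^{(v)}(F_0)$.*

*Proof.* The closures have trivial classes, by smoothness or by Lemma 7.1 and the choice of $t_1,t_2$. So (3.3) applies. It remains to unfold the intersection number, as in [Z1, RSZ].

By linearity, consider $Z(g)$ and $Z(g')$ as in Lemma 6.2, with $g_v=g'_v=1$. Write both as push-forwards from one $Y_{K_H}$, with $K_H^v$ small. By Lemma 6.2 and Q4, their fibre product is
$$H^{(v)}(F_0)^2\Big\backslash\coprod_{(\delta,h,h')}\mathcal N_H\cap\delta\mathcal N_H.$$
Here $\delta\in G^{(v)}(F_0)$ and $h,h'\in H(\mathbb A^{v\infty})/K_H^v$ satisfy $h^{-1}\delta h'\in gK^vg'^{-1}$. Each such $\delta$ is regular semisimple, so it has trivial stabiliser. Take intersection numbers and multiply by $\mathrm{vol}(K_H)^2/\mathrm{vol}(K)$. The result is $\sum_\delta\mathrm{Int}_v(\delta)\,O_\delta\big((ge_Kg'^{-1})^v\otimes e_{G_\infty}\big)$. $\blacksquare$

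## 8. The analytic side

**Proposition 8.1.** *There are $\theta_r\in L[\Gamma]$, with bounded denominators, such that:*

(a) *for each $\chi$ and all large $r$, $\theta_r(\chi)=\frac{(-1)^n}4\mathscr L(\chi)I(f'_{(r)},\chi)$;*

(b) *$\theta_r(1)=0$, and $(-1)^n\partial\theta_r=\mathrm{vol}(K)^{-1}\sum_{w\text{ inert}}h_w(Z_{1,r},Z_{2,r})$.*

*Proof.* The function $f'_{(r)}$ is a sum of a fixed finite number of pure tensors $\otimes f'_v$. We define $\theta_r$ for each and add the results. For regular semisimple $\gamma\in G'(F_0)$ and finite $v\nmid p$, put
$$\theta_{\gamma,v}=\omega_v(\gamma)\iint f'_v(h_1^{-1}\gamma h_2)\,[\lambda\det h_1]\,\eta(h_2)\,dh_1dh_2\in L[\Gamma].$$
The integrand has compact support, and is right-invariant under a compact open subgroup that depends only on $f'_v$. So the denominators are bounded independently of $\gamma$. There are no denominators when $f'_v$ is the unit.

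At $p$, the density of the test function is $Q^{2r}1_{g'_rK'_p}$, with $K'_p$ the standard maximal compact subgroup. It is left-invariant under $K_{H,r}\times K_{H,r}\subset H_{1,p}$. Define $\theta_{\gamma,p}$ by the same integral, but evaluate $[\lambda\det h_1]$ at one chosen point of each coset $h_1(K_{H,r}\times K_{H,r})$. The coefficients then lie in $(Q^r\mathrm{vol}\,K_{H,r})^2\,\mathbb Z$, which is independent of $r$. By Lemma 4.1(a), the choices do not affect the value at $\chi$ once $r$ is at least the conductor exponent of $\chi$ at every $v\mid p$.

Finally, $\theta_{\gamma,\infty}=\omega_\infty(\gamma)O_\gamma(f'_\infty,1)$ is a fixed constant if $\gamma$ corresponds to a totally definite pair, and is zero otherwise. Put
$$\theta_r=\sum_\gamma\prod_v\theta_{\gamma,v}.$$
For each $\gamma$, almost all factors equal $1$. The invariants of a contributing $\gamma$ are rational. They lie in a compact set at the finite places, and are bounded at infinity because $G_\infty$ is compact. So the sum is finite. The denominators of $\theta_r$ are bounded independently of $r$, and (a) is (3.1).

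For (b), a contributing $\gamma$ corresponds to a coherent definite pair $V'$. Since $V$ is incoherent, $V'_v\not\cong V_v$ for at least one $v$, which must be inert. At each such place $\theta_{\gamma,v}(1)=0$, by matching. Hence $\theta_r(1)=0$.

By the Leibniz rule, $\gamma$ contributes to $\partial\theta_r$ only if there is exactly one such $v$. Then $\gamma$ corresponds to some $\delta\in G^{(v)}(F_0)$. By (3.2) and matching away from $v$, its total contribution is
$$-\lambda(\varpi_w)\,\mathrm{Int}_v(\delta)\,O_\delta(f_{(r)}^v).$$
Now compare with Proposition 7.2. $\blacksquare$

## 9. Proof of Theorem 2.1

By Proposition 8.1(a) and (6.1),
$$4(-1)^n\theta_r(\chi)\longrightarrow B(\chi)e_p(\chi)\mathscr L(\chi)\quad\text{for every }\chi.$$
So the images of $4(-1)^n\theta_r$ converge in the group ring of every finite quotient of $\Gamma$. Since the denominators are bounded, the limits define $\Theta\in\mathcal O[[\Gamma]][1/p]$. It has the required interpolation property, and $\Theta(1)=0$.

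On $\mathcal O[[\Gamma]]$, the map $\partial$ modulo $p^j$ factors through $\mathcal O[\Gamma/p^j\Gamma]$. Hence
$$4(-1)^n\partial\theta_r\longrightarrow\partial\Theta=B(1)\,\partial\mathscr L_p.$$
By Proposition 8.1(b) and Corollary 6.3,
$$\mathrm{vol}(K)^{-1}h(Z_{1,r},Z_{2,r})\longrightarrow\tfrac14B(1)\,\partial\mathscr L_p.\tag{9.1}$$

By multiplicity one, there is a unique $\mathfrak h\in\Gamma_L$ with
$$h_\pi(Z_\pi\phi,Z_{\pi^\vee}\phi')=\mathfrak h\,\alpha(\phi,\phi')\quad\text{for all }\phi,\phi'.$$
The other representations occurring in $W$ are not distinguished, so their cycle classes vanish. By (2.1), functoriality of heights, Q2(b) and (6.1),
$$\mathrm{vol}(K)^{-1}h(Z_{1,r},Z_{2,r})=\mathfrak h\,J(f_{(r)})=\mathfrak h\,I(f'_{(r)},1)\longrightarrow\mathfrak h\,B(1)\,e_p(1).$$
Comparing with (9.1) gives $\mathfrak h=\frac14\,e_p(1)^{-1}\,\partial\mathscr L_p$. $\blacksquare$

## References

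- [AGRS] A. Aizenbud, D. Gourevitch, S. Rallis, G. Schiffmann, *Multiplicity one theorems*, Ann. of Math. 172 (2010).
- [AM] U. K. Anandavardhanan, N. Matringe, *Test vectors for local periods*, Forum Math. 29 (2017).
- [AOY] H. Atobe, M. Oi, S. Yasuda, *Local newforms for generic representations of unramified odd unitary groups and fundamental lemma*, arXiv:2206.09515.
- [BLZZ] R. Beuzart-Plessis, Y. Liu, W. Zhang, X. Zhu, *Isolation of cuspidal spectrum, with application to the Gan–Gross–Prasad conjecture*, arXiv:1912.07169.
- [BP1] R. Beuzart-Plessis, *A local trace formula for the Gan–Gross–Prasad conjecture for unitary groups: the archimedean case*, Astérisque 418 (2020).
- [BP2] R. Beuzart-Plessis, *Comparison of local spherical characters and the Ichino–Ikeda conjecture for unitary groups*, arXiv:1602.06538.
- [BP3] R. Beuzart-Plessis, *Plancherel formula for $\mathrm{GL}_n(F)\backslash\mathrm{GL}_n(E)$ and applications*, arXiv:1812.00047.
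- [Ca] A. Caraiani, *Local-global compatibility and the action of monodromy on nearby cycles*, Duke Math. J. 161 (2012).
- [Da] G. Dang, *Local newforms and spherical characters for unitary groups*, J. Lond. Math. Soc. 111 (2025).
- [Di] D. Disegni, *The $p$-adic Gross–Zagier formula on Shimura curves*, Compos. Math. 153 (2017).
- [DL] D. Disegni, Y. Liu, *A $p$-adic arithmetic inner product formula*, Invent. Math. 236 (2024).
- [DZ] D. Disegni, W. Zhang, *Gan–Gross–Prasad cycles and derivatives of $p$-adic $L$-functions*, arXiv:2410.08401.
- [HM] R. Hotta, K. Matsui, *On a lemma of Tate–Thompson*, Hiroshima Math. J. 8 (1978).
- [JPSS] H. Jacquet, I. Piatetski-Shapiro, J. Shalika, *Conducteur des représentations du groupe linéaire*, Math. Ann. 256 (1981).
- [KMSW] T. Kaletha, A. Mínguez, S. W. Shin, P.-J. White, *Endoscopic classification of representations: inner forms of unitary groups*, arXiv:1409.3731.
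- [LL] C. Li, Y. Liu, *Chow groups and $L$-derivatives of automorphic motives for unitary groups*, Ann. of Math. 194 (2021).
- [LMZ] Y. Luo, A. Mihatsch, Z. Zhang, *Unitary Shimura varieties at ramified primes and arithmetic transfer*, arXiv:2504.17484.
- [Lo] D. Loeffler, *Spherical varieties and norm relations in Iwasawa theory*, J. Théor. Nombres Bordeaux 33 (2021).
- [LTXZZ] Y. Liu, Y. Tian, L. Xiao, W. Zhang, X. Zhu, *On the Beilinson–Bloch–Kato conjecture for Rankin–Selberg motives*, Invent. Math. 228 (2022).
- [LZ] D. Liu, L. Zhang, *Rankin–Selberg integrals of opposite conductor-one newforms*, arXiv:2609.11045.
- [Ma] I. G. Macdonald, *Spherical functions on a group of $p$-adic type*, Madras, 1971.
- [Mœ] C. Mœglin, *Classification et changement de base pour les séries discrètes des groupes unitaires $p$-adiques*, Pacific J. Math. 233 (2007).
- [Mok] C. P. Mok, *Endoscopic classification of representations of quasi-split unitary groups*, Mem. Amer. Math. Soc. 235 (2015).
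- [MP] A. Moy, G. Prasad, *Jacquet functors and unrefined minimal $K$-types*, Comment. Math. Helv. 71 (1996).
- [MZ] A. Mihatsch, W. Zhang, *On the arithmetic fundamental lemma conjecture over a general $p$-adic field*, arXiv:2104.02779.
- [N1] J. Nekovář, *On $p$-adic height pairings*, Séminaire de Théorie des Nombres, Paris 1990–91.
- [N2] J. Nekovář, *On the $p$-adic height of Heegner cycles*, Math. Ann. 302 (1995).
- [N3] J. Nekovář, *$p$-adic Abel–Jacobi maps and $p$-adic heights*, CRM Proc. Lecture Notes 24 (2000).
- [PR] B. Perrin-Riou, *Points de Heegner et dérivées de fonctions $L$ $p$-adiques*, Invent. Math. 89 (1987).
- [Ra] D. Ramakrishnan, *A theorem on $\mathrm{GL}(n)$ à la Tchebotarev*, arXiv:1806.08429.
- [RSZ] M. Rapoport, B. Smithling, W. Zhang, *Arithmetic diagonal cycles on unitary Shimura varieties*, Compos. Math. 156 (2020).
- [Z1] W. Zhang, *On arithmetic fundamental lemmas*, Invent. Math. 188 (2012).
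- [Z2] W. Zhang, *Fourier transform and the global Gan–Gross–Prasad conjecture for unitary groups*, Ann. of Math. 180 (2014).
- [Z3] W. Zhang, *Automorphic period and the central value of Rankin–Selberg $L$-function*, J. Amer. Math. Soc. 27 (2014).
- [Z4] W. Zhang, *Weil representation and arithmetic fundamental lemma*, Ann. of Math. 193 (2021).
- [ZZ] Z. Zhang, *Maximal parahoric arithmetic transfers, resolutions and modularity*, Duke Math. J. 174 (2025).
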